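\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Prim}{\operatorname{Prim}}

\begin{document}

\title{Semicrossed Products by Convex Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
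Let $\alpha$ and $\beta$ be actions of $\bbR^n$ and $\bbR^m$ on separable
C*-algebras $\A$ and $\B$, and let $\Gamma\subseteq\bbR^n$ and
$\Lambda\subseteq\bbR^m$ be proper convex cones. Suppose that $\A$ is prime,
or that $\Gamma$ has no half-line summand. Then the semicrossed products
$\A\times_\alpha\Gamma$ and $\B\times_\beta\Lambda$ are stably isomorphic as
algebras if and only if the actions are stably cocycle conjugate after a
central linear change of variables that matches the cones.
\end{abstract}

\maketitle

\section{Introduction}

This paper classifies semicrossed products of continuous dynamical systems,
in which time ranges over a convex cone $\Gamma\subseteq\bbR^n$. The basic
examples are flows, where $\Gamma=\bbR^+$, and spacetime translations, where
$\Gamma$ is the forward light cone. A semicrossed product is unchanged by a
cocycle perturbation of the action, and by a linear change of variables that
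respects the cone. We prove a converse for \textit{every cone} when the
coefficient algebra is separable and prime, and for \textit{every separable
C*-algebra} when the cone has no half-line summand. In both cases an algebraic
isomorphism of semicrossed products forces the actions to be stably cocycle
conjugate, after a linear change of variables which may vary over the centre.
This gives a complete invariant for stable isomorphism (Theorem~\ref{Main}).
No freeness, outerness or spectral condition is placed on the actions, and the
isomorphism is not assumed to be continuous.

The isomorphism problem for semicrossed products goes back to Arveson
\cite{Arv}, Arveson and Josephson \cite{ArvJ} and Peters \cite{Pet}. For the
semigroup $\bbZ^+$, the commutative case was completed by Davidson and
Katsoulis \cite{DK1}; stable isomorphism in that case was treated recently in
\cite{KMWY}. For noncommutative algebras, Muhly and Solel \cite{MS} showed that
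isometric isomorphism implies outer conjugacy when the Connes spectrum is full.
Davidson and Katsoulis \cite{DK2} proved this for arbitrary automorphisms of
separable simple C*-algebras, and asked about algebraic isomorphisms. Their
isometric theorem was extended by Davidson and Kakariadis \cite{DKak}, and then
to all unital multivariable systems by Katsoulis and Ramsey \cite{KR}.

The noncommutative theorems just mentioned start by restricting the isomorphism
to the diagonal, and continue with Fourier coefficients. In continuous time the
diagonal is zero and there is no first Fourier coefficient. The closest earlier
work that we know is that of Arens \cite{Arens} and Muhly \cite{Muh} on
automorphisms of the function algebras associated with classical flows. New
phenomena also occur. For translation on $\mathrm C_0(\bbR)$, the semicrossed
product consists of the compact operators in the Volterra nest algebra, and by
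Larson's theorem \cite{Lar} it is isomorphic to its own stabilization. In
Section~\ref{S:iso} we exhibit flows on non-isomorphic unital simple
C*-algebras whose semicrossed products are completely isometrically isomorphic.
So the literal analogue of the theorem of \cite{DK2} is false, and
stabilization is unavoidable.

The main result follows from two general theorems. The first says that an
isomorphism preserves the filtration by Arveson's spectral subspaces
\cite{Arv2}, up to a linear change of variables. The second converts such an
isomorphism into a cocycle conjugacy of the dual actions. Our description of
ideals by order relations is modelled on that of Erdos and Power \cite{EP} for
nest algebras, and the last step is an approximate intertwining in the manner
of Elliott and of Evans and Kishimoto \cite{EK}. We do not classify the systems
in which the algebra is arbitrary and the cone has a half-line summand; there
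nonlinear time changes enter (Remark~\ref{sharp}).

\section{Preliminaries}

A \textit{cone} is a closed convex cone $\Gamma\subseteq\bbR^n$ which contains
no line and has nonempty interior $\Gamma^\circ$. We write $x\le y$ if
$y-x\in\Gamma$, and $x<y$ if $y-x\in\Gamma^\circ$. Order intervals are compact.
We say that $\Gamma$ has a \textit{half-line summand} if it is linearly
isomorphic to $\bbR^+$ or to a product $\bbR^+\times\Gamma_0$. The light cones
of dimension at least three have none. Let $\Gamma^*$ be the dual cone, fix
$\ell\in(\Gamma^*)^\circ$, and let $T=\bbR^n+i(\Gamma^*)^\circ$ be the tube
over it. Points of $T$ are written $z=r+i\eta$.

A \textit{system} $(\A,\alpha,\Gamma)$ consists of a non-zero separable
C*-algebra, a point-norm continuous action of $\bbR^n$ on it, and a cone in
$\bbR^n$. Let $\C=\A\rtimes_\alpha\bbR^n$. A function $f\in L^1(\bbR^n,\A)$ is
identified with $\int f(s)U_s\,ds\in\C$, where $U_saU_s^*=\alpha_s(a)$. The
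dual action $\sigma_r$ multiplies $f(s)$ by $e^{ir\cdot s}$.

\begin{defn}
The \textit{semicrossed product} $\fA=\A\times_\alpha\Gamma$ is the closure of
$L^1(\Gamma,\A)$ in $\C$. For $s\in\bbR^n$ we set $J_s=U_s\fA=\fA U_s$.
\end{defn}

For a second system $(\B,\beta,\Lambda)$, with $\Lambda\subseteq\bbR^m$, the
corresponding objects are $\D$, $U'_t$, $\tau$, $\fB$ and $J'_t$.

The algebra $\fA$ contains a contractive approximate unit $(E_j)$ for $\C$.
Hence the multiplier algebra $M(\fA)$ is the idealizer of $\fA$ in $M(\C)$. A
\textit{bimodule} will mean a closed $\fA$-subbimodule of $\C$; it is
automatically an $M(\fA)$-bimodule. For bimodules $X$ and $Y$, we write $XY$
for the closed span of the products, and $X^\sigma$ for the closed span of all
$\sigma_r(X)$.

For $s\in\Gamma$ and $\eta\in\Gamma^*$ we have
\[
 e^{-\eta\cdot s}=\int_\bbR e^{i\mu\eta\cdot s}\,\frac{d\mu}{\pi(1+\mu^2)} .
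\]
So for $z\in T$, multiplication by $e^{iz\cdot s}$ defines a contractive
endomorphism $\sigma_z$ of $\fA$ with dense range, which extends to $M(\fA)$.
The rule $\sigma_z(U_sm)=e^{iz\cdot s}U_s\sigma_z(m)$ extends it further to a
homomorphism on $\bigcup_sU_sM(\fA)$. For fixed $m$, the function
$\sigma_z(m)$ is holomorphic on $T$ and strictly continuous on $T\cup\bbR^n$.

Let $\rho$ be an irreducible representation of $\C$. We say that $m\in M(\C)$
has \textit{$\rho$-spectrum in $s+\Gamma$} if
$r\mapsto e^{-ir\cdot s}\rho\sigma_r(m)$ extends to a bounded, strongly
continuous function on $T\cup\bbR^n$ which is holomorphic on $T$. The
parameters $s$ add under multiplication. A \textit{monomial} of a bimodule $X$
is an element $aU_s$, with $0\ne a\in\A$, such that $aU_s\fA\subseteq X$.

\begin{lem}\label{spec}
\textup{(i)} A $\sigma$-invariant bimodule $X$ is the closed span of the sets
$aU_s\fA$, where $aU_s$ runs over its monomials.

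\textup{(ii)} An element of $\C$ lies in $J_s$ if and only if it has
$\rho$-spectrum in $s+\Gamma$ for all $\rho$.

\textup{(iii)} If $0\ne m\in M(\C)$ is fixed by $\sigma$ and
$mU_u\fA\subseteq J_s$, then $u\ge s$.

\textup{(iv)} Multipliers of $\C$ fixed by $\sigma$ belong to $M(\fA)$, and
selfadjoint elements of $M(\fA)$ are fixed by $\sigma$.
\end{lem}

\begin{proof}
(i) For $k\in\mathrm C_c(\Gamma^\circ)$ put $U(k)=\int k(s)U_s\,ds$. If
$f\in\mathrm C_c(\bbR^n,\A)$, then the matrix entries of the value of
$U(k)fU(k')$ at $s$ are matrix coefficients of $f$ in a regular representation.
So this value has norm at most $\|k\|_2\|k'\|_2\|f\|_\C$. For
$h\in\mathrm C_c^\infty(\bbR^n)$, multiplication by $h$ extends to $\C$ as an
integral $\sigma(h)$ of the $\sigma_r$ against a Schwartz function. It follows
that $\sigma(h)\big(U(k)cU(k')\big)\in\mathrm C_c(\bbR^n,\A)$ for all $c\in\C$.
These elements approximate $c$, so $X\cap\mathrm C_c(\bbR^n,\A)$ is dense in
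$X$. Let $f$ lie in this intersection. Then $hf\in X$, and letting $h$ approach
the point mass at $s$ gives $f(s)U_s\fA\subseteq X$. Finally
$f=\lim_j\int f(s)U_sE_j\,ds$.

(ii), (iii) Let $Y$ be the set of elements with $\rho$-spectrum in $s+\Gamma$
for all $\rho$. It is a $\sigma$-invariant bimodule containing $J_s$; it is
closed by the maximum principle. Suppose that $mU_u\fA\subseteq Y$ with $m$ as
in (iii), and choose $\rho$ with $\rho(m)\ne0$. The functions
$e^{-ir\cdot s}\rho\sigma_r(mU_uE_j)$ have Fourier spectrum in $\Gamma$. They
converge boundedly and pointwise to $e^{ir\cdot(u-s)}\rho(mU_u)$, whence
$u\ge s$. This proves (iii), and together with (i) it gives $Y=J_s$.

(iv) The first claim follows from (ii). The second holds because a bounded
holomorphic function on $T$ with continuous real boundary values on $\bbR^n$ is
constant, by reflection on the half-planes $\zeta\mapsto r+\zeta\eta$.
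\end{proof}

Two actions $\alpha,\beta$ of the same group are \textit{cocycle conjugate} if
$\varphi^{-1}\beta_s\varphi=\Ad w_s\circ\alpha_s$ for a $*$-isomorphism
$\varphi$ and a strictly continuous unitary $\alpha$-cocycle $w$ in $M(\A)$.
In that case $f\mapsto\varphi(f(\cdot)w_{\cdot}^*)$ is an isomorphism of the
crossed products which preserves supports and intertwines the dual actions. The
actions are \textit{stably cocycle conjugate} if $\alpha\otimes\id_\K$ and
$\beta\otimes\id_\K$ are cocycle conjugate, where $\K$ denotes the compact
operators on $\ell^2$.

Let $\Omega$ be the locally compact space of linear bijections
$\omega:\bbR^m\to\bbR^n$ with $\omega\Lambda=\Gamma$.

\begin{defn}
A \textit{frame} for $\alpha$ is a continuous $\alpha$-invariant map
$L:\Prim\A\to\Omega$. Equivalently, it is a nondegenerate $*$-homomorphism of
$\mathrm C_0(\Omega)$ into the $\alpha$-fixed central multipliers of $\A$. A
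frame makes $\A$ a $\mathrm C_0(\Omega)$-algebra, and $\alpha^L$ denotes the
action of $\bbR^m$ given by $t\mapsto\alpha_{\omega t}$ on the fibre over
$\omega$.
\end{defn}

The action $\alpha^L$ is well defined and continuous, as it is a quotient of
the analogous action on $\mathrm C_0(\Omega,\A)$. If $\A$ is prime, a frame is
just one linear map $L\in\Omega$, and $\alpha^L_t=\alpha_{Lt}$. Each
irreducible representation $\rho$ of $\C$ factors through a single fibre, say
over $L_\rho$.

\begin{prop}\label{onedir}
Let $L$ be a frame. There is a $*$-isomorphism
$\Psi:\A\rtimes_{\alpha^L}\bbR^m\to\C$ which carries the closure of
$L^1(t+\Lambda,\A)$ onto
\[
 \{c\in\C : c \text{ has $\rho$-spectrum in } L_\rho t+\Gamma
 \text{ for all }\rho\}.
\]
If $\alpha^L$ and $\beta$ are stably cocycle conjugate, then $\fA\otimes\K$ and
$\fB\otimes\K$ are completely isometrically isomorphic.
\end{prop}

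\begin{proof}
Both crossed products are $\mathrm C_0(\Omega)$-algebras whose fibres are the
crossed products of the fibres of $\A$ \cite[Chapter 8]{Wil}. Over $\omega$,
let $\Psi$ be the substitution $f\mapsto|\det\omega|^{-1}f(\omega^{-1}\cdot)$.
This is isometric on each fibre, and it is a bijection between the continuous
compactly supported functions with values supported over a compact subset of
$\Omega$. So it extends to a $*$-isomorphism. Over $\omega$ it matches the dual
actions through $\omega^{\mathsf T}$, which carries $\Gamma^*$ onto
$\Lambda^*$. Now apply Lemma~\ref{spec}(ii). Taking $t=0$ identifies
$\A\times_{\alpha^L}\Lambda$ with $\fA$, and the last assertion follows.
\end{proof}

Besides the theorems of Dauns--Hofmann, Kadison, Landstad and Takai, for which
see \cite{Ped}, we need four known results.

\begin{enumerate}
\item[(F1)] If $\Gamma$ has no half-line summand, then every order automorphism
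of $(\bbR^n,\le)$ is affine. This is Alexandrov's theorem \cite{Al}; see also
\cite[Theorem 1.1]{LGI}.

\item[(F2)] Let $S$ be a linear map between Banach spaces, with separating
space $\fS$. If $SR=R'S$ for bounded operators $R,R'$, then the closures of the
spaces $(R')^j\fS$ are eventually constant \cite[Lemma 1.6]{Sin}.

\item[(F3)] Let $\psi$ be an algebra isomorphism between C*-algebras and put
$\psi^\sharp(c)=\psi(c^*)^*$. Then $\Delta=(\psi^\sharp)^{-1}\psi$ has spectrum
in $(0,\infty)$, and $\psi\Delta^{-1/2}$ is a $*$-isomorphism, called the
\textit{$*$-part} of $\psi$ \cite{Gar, Oka}.

\item[(F4)] If $d$ is a $*$-derivation of a separable C*-algebra, then $d$ is
the pointwise limit of a sequence $i[h_j,\cdot\,]$, where the $h_j$ are
selfadjoint elements of the algebra with $\|h_j\|\le\|d\|$. This follows from
the Kadison--Sakai theorem by Kaplansky density and convexity
\cite[Section 8.6]{Ped}.
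\end{enumerate}

\section{Ideals and dynamics on the spectrum}

An isomorphism of semicrossed products will turn the group $U'_t$ into an
object of the following kind.

\begin{defn}
A \textit{causal group} for $\fA$ is a bounded, strictly continuous
homomorphism $t\mapsto V_t$ from $\bbR^m$ into the invertible elements of
$M(\C)$, such that $V_t\fA=\fA V_t$ for all $t$, and $V_t\in M(\fA)$ for
$t\in\Lambda$.
\end{defn}

The purpose of this section is to identify the bimodules $V_t\fA$. For $N>0$,
let $\fA_N$ be the closure of the functions in $L^1(\Gamma,\A)$ supported where
$\ell\cdot s\ge N$. This is a $\sigma$-invariant ideal. Call a closed ideal $I$
of $\fA$ \textit{tame} if $I^\sigma\subseteq\overline{I+\fA_N}$ for every $N$.

\begin{lem}\label{tame}
If $V$ is a causal group and $t\in\Lambda$, then $V_t\fA$ is tame.
\end{lem}

\begin{proof}
Choose $h\in\mathrm C_c^\infty(\bbR^n)$ equal to $1$ on the compact set
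$\{s\in\Gamma:\ell\cdot s\le N\}$. On $\fA/\fA_N$ the automorphism $\sigma_r$
agrees with $\sigma(e^{ir\cdot s}h)$, which is a norm-smooth function of $r$.
So on this quotient $\sigma_r=e^\delta$ for a bounded derivation $\delta$.

For $\mu>0$ let $I_\mu$ be the closure of the image of $V_{\mu t}\fA$ in the
quotient. Products of $j$ elements of $I_{\mu/j}$ span a dense subspace of
$I_\mu$. By the Leibniz rule, $\delta(I_\mu)\subseteq I_{\mu(j-1)/j}$. Hence
$\delta(I_\mu)\subseteq I_\nu$ whenever $\nu<\mu$. The same is then true of all
powers of $\delta$, and so $\sigma_r(I_\mu)\subseteq I_1$ for $\mu>1$. By strict
continuity $\bigcup_{\mu>1}I_\mu$ is dense in $I_1$. Thus
$\sigma_r(I_1)\subseteq I_1$.
\end{proof}

We now attach to each bimodule a relation along the orbit of a prime ideal $P$
of $\A$. Let $\pi$ be a nondegenerate representation on $H$ with kernel $P$,
and represent $\C$ on $L^2(\bbR^n,H)$ by
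\[
 (\lambda(a)\xi)(x)=\pi(\alpha_{-x}(a))\xi(x),\qquad
 (\lambda(U_s)\xi)(x)=\xi(x-s).
\]
Let $Q_x^\pm$ be the projection onto $L^2(x\pm\Gamma,H)$. For $X\subseteq\C$
write
\[
 y\to_Xx\quad\text{if}\quad Q_x^-\lambda(X)Q_y^+\ne\{0\}.
\]
This relation is open, and it persists when $y$ decreases or $x$ increases. The
relation of a closed span is the union of the relations. Since $\sigma$ is
implemented by multiplication operators, $X$ and $X^\sigma$ have the same
relation. Also $y\to_{\fA_N}x$ implies $\ell\cdot(x-y)>N$.

The space $\lambda(\fA)L^2(y+\Gamma,H)$ is dense in $L^2(y+\Gamma,H)$.
Therefore $y\to_{aU_s\fA}x$ if and only if
\begin{equation}\label{witness}
 y+s<w<x\quad\text{and}\quad\alpha_{-w}(a)\notin P\quad\text{for some }w.
\end{equation}
By Lemma~\ref{spec}(i), the relation of a $\sigma$-invariant bimodule is
obtained by letting $aU_s$ run over its monomials. In particular,
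$y\to_{J_s}x$ means $y+s<x$.

\begin{lem}\label{rel}
\textup{(i)} Suppose that $X$ and $Y$ are $\sigma$-invariant bimodules, or that
they are closed ideals of $\fA$ one of which is tame. Then $y\to_{XY}x$ if and
only if $y\to_Yv\to_Xx$ for some $v$.

\textup{(ii)} Let $X$ be a bimodule, and let $\mathcal P$ be a family of prime
ideals with zero intersection. If $y\to_Xx$ implies $y+s<x$ for each
$P\in\mathcal P$, then $X\subseteq J_s$.
\end{lem}

\begin{proof}
(i) Let $X$ and $Y$ be $\sigma$-invariant. Then $XY$ is the closed span of the
sets
\[
 aU_s\,cU_g\,bU_u\,\fA=a\,\alpha_s(c)\,\alpha_{s+g}(b)\,U_{s+g+u}\,\fA,
\]
where $aU_s$ and $bU_u$ are monomials of $X$ and $Y$, $c\in\A$ and $g>0$. Use
\eqref{witness}, the primeness of $P$, and the substitution $w'=w-s-g$. We find
that $y\to_{XY}x$ exactly when there are such monomials and points $w,w'$ with
\[
 y+u<w'<w-s,\quad w<x,\quad
 \alpha_{-w}(a)\notin P,\quad\alpha_{-w'}(b)\notin P.
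\]
Inserting a point $v$ with $w'<v<w-s$, this says that $y\to_Yv\to_Xx$.

Next let $X,Y$ be ideals with $X$ tame. Then $XY$ and $X^\sigma Y$ have the same
closure modulo each $\fA_N$, and hence the same relation. Since
$(X^\sigma Y)^\sigma=X^\sigma Y^\sigma$, the first case applies. The argument
for tame $Y$ is the same.

(ii) Let $aU_u$ be a monomial of $X^\sigma$, and choose $P\in\mathcal P$ with
$a\notin P$. If $y+u<0<x$, then $y\to_Xx$, so $y+s<x$. Letting $y\to-u$ and
$x\to0$ gives $u\ge s$. Now use Lemma~\ref{spec}(i).
\end{proof}

The hypothesis of our theorems is the following condition on
$(\A,\alpha,\Gamma)$.
\begin{itemize}
\item[(H)] Either $\Gamma$ has no half-line summand, or the $\alpha$-invariant
prime ideals of $\A$ have zero intersection.
\end{itemize}
The second alternative holds whenever $\A$ is prime. Condition (H) is used only
in the next proposition.

\begin{prop}\label{commute}
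Assume \textup{(H)}, and let $V$ be a causal group. Then
$V_tU_s\fA=U_sV_t\fA$, that is $V_tJ_sV_t^{-1}=J_s$, for all $s$ and $t$.
\end{prop}

\begin{proof}
The map $W\mapsto W\fA$ is a homomorphism on the group of invertible multipliers
that normalize $\fA$. So we may assume that $s\in\Gamma$ and $t\in\Lambda$. Put
$I=V_t\fA$ and $\gamma=\Ad V_t$. The ideal $I$ is tame, and for every closed
ideal $X$ of $\fA$,
\begin{equation}\label{swap}
 \gamma(X)I=IX .
\end{equation}
Let $\mathcal P$ consist of all prime ideals in the first case of (H), and of
the $\alpha$-invariant ones in the second. All relations below refer to a member
$P$ of $\mathcal P$. Since $\lambda(V_t)$ is invertible, neither
$\lambda(I)Q_y^+$ nor $Q_y^-\lambda(I)$ is zero. Hence every $y$ admits points
$y',y''$ with $y'\to_Iy\to_Iy''$.

Let $K=\gamma^{\epsilon}(J_s)$, where $\epsilon=\pm1$. It suffices to prove that
$K\subseteq J_s$.

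\textit{Step 1: $K$ is $\sigma$-invariant.} The group $\gamma^\epsilon(U)$ is
causal, so $K$ is tame. Thus the ideal $X=\gamma^{-\epsilon}(K^\sigma)$ lies in
the closure of $J_s+\gamma^{-\epsilon}(\fA_N)$ for every $N$. Suppose that
$y\to_Xx$ and that $y+s<x$ fails. Then $y\to x$ holds for every ideal
$\gamma^{-\epsilon}(\fA_N)$. Choose $y'\to_Iy$ and $x\to_Ix'$. By \eqref{swap},
both $I\gamma^{-1}(\fA_N)$ and $\gamma(\fA_N)I$ are contained in $\fA_N$. So
Lemma~\ref{rel}(i) gives $y\to_{\fA_N}x'$ if $\epsilon=1$, and
$y'\to_{\fA_N}x$ if $\epsilon=-1$. This is impossible for large $N$. By
Lemma~\ref{rel}(ii), $X\subseteq J_s$, which means that $K^\sigma\subseteq K$.

\textit{Step 2: there is $k\in\bbR^n$, depending on $P$, such that $y\to_Kx$ if
and only if $y+k<x$.} The bimodule
\[
 K'=\gamma^\epsilon(J_{-s})=\{c\in\C:cK\subseteq\fA\}
\]
is $\sigma$-invariant by Step 1, and $KK'=K'K=\fA$. So the two relations,
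composed in either order, give the relation $<$.

Fix $y$ and let $S=\{x:y\to_Kx\}$. There is a point $y_0$ with
$y_0\to_{K'}y$, and it is a lower bound for $S$. Choose $y_j>y$ converging to
$y$, and $w_j$ with $y\to_Kw_j\to_{K'}y_j$. If $x\in S$, then $y_j\to_Kx$ for
large $j$, and so $w_j<x$ for large $j$. Hence the sequence $w_j\in S$ has a
cluster point $g(y)$, which is a lower bound for $S$. As $S$ is open and upward
closed, $S=g(y)+\Gamma^\circ$. The same argument gives a map $g'$ for $K'$. The
maps $g$ and $g'$ are order preserving, and the composition rule shows that they
are mutually inverse.

Since $K\subseteq\fA$, we have $g(y)\ge y$ for all $y$. In the first case of
(H), $g$ is affine by (F1). It is then a translation, because $\Gamma$ contains
no line. In the second case \eqref{witness} shows that $\to_K$ is translation
invariant, so again $g$ is a translation.

\textit{Step 3: $k\ge s$.} Suppose that $\epsilon=1$, and put
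$S(y)=\{x:y\to_Ix\}$. This is a nonempty subset of $y+\Gamma$. From $KI=IJ_s$
and Lemma~\ref{rel}(i) we get $S(y)+k=S(y+s)$. Hence
$S(0)+jk\subseteq js+\Gamma$ for all $j\ge1$. Dividing by $j$ yields $k\ge s$.

If $\epsilon=-1$, put $S^-(x)=\{y:y\to_Ix\}\subseteq x-\Gamma$. Now $IK=J_sI$
gives $S^-(x)-k=S^-(x-s)$, and again $k\ge s$. In both cases $K\subseteq J_s$ by
Lemma~\ref{rel}(ii).
\end{proof}

In discrete time, a filtered isomorphism has a leading term. The following
holomorphic family takes its place.

\begin{lem}\label{holo}
Suppose that $\Gamma=\Lambda$, and let $\theta:\C\to\D$ be a bounded algebra
isomorphism with $\theta(J_s)=J'_s$ for all $s$. Then there are isomorphisms
$\theta_z:\C\to\D$, for $z\in T\cup\bbR^n$, such that
\[
 \theta_z\sigma_z=\tau_z\theta\ \text{ on }\textstyle\bigcup_sJ_s,\qquad
 \|\theta_z^{\pm1}\|\le\|\theta^{\pm1}\|,\qquad
 \tau_r\theta_z\sigma_{-r}=\theta_{z+r}.
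\]
The map $z\mapsto\theta_z$ is point-norm continuous, and it is norm holomorphic
on $T$.
\end{lem}

\begin{proof}
For $f\in\mathrm C_c(\bbR^n,\A)$ define
$\theta_z(f)=\tau_z\theta(e^{-iz\cdot s}f)$. This is continuous in $z$,
holomorphic on $T$, and bounded by $\|\theta\|\|f\|$ on $\bbR^n$. If $f$ is
supported in $u+\Gamma$ and within distance $\varepsilon$ of $u$, then
\[
 \|\theta_z(f)\|\le e^{-\eta\cdot u}\,\|\theta\|\,
 e^{\eta\cdot u+\varepsilon|\eta|}\|f\|_1 .
\]
By a partition of unity, every $f$ satisfies
$\|\theta_z(f)\|=O(e^{\varepsilon|\eta|})$ for each $\varepsilon>0$. The
Phragm\'en--Lindel\"of theorem on the half-planes $\zeta\mapsto r+\zeta\eta$
gives $\|\theta_z(f)\|\le\|\theta\|\|f\|$. So $\theta_z$ extends to a bounded
homomorphism on $\C$. The stated identities hold on compactly supported
functions, and they extend by continuity. The inverse of $\theta_z$ is
$(\theta^{-1})_z$.
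\end{proof}

\begin{prop}\label{linear}
Let $V$ be a causal group with $V_tJ_sV_t^{-1}=J_s$ for all $s,t$. Then for each
irreducible representation $\rho$ of $\C$ there is a linear map
$L_\rho:\bbR^m\to\bbR^n$, with $L_\rho\Lambda\subseteq\Gamma$, such that
\begin{equation}\label{filt}
 V_t\fA=\{c\in\C : c \text{ has $\rho$-spectrum in } L_\rho t+\Gamma
 \text{ for all }\rho\}.
\end{equation}
Moreover $\ker\rho\mapsto L_\rho$ is a continuous $\sigma$-invariant function on
$\Prim\C$.
\end{prop}

\begin{proof}
Let $M=\sup_t\|V_t\|$. For $t\in\Lambda$ put $F_t(z)=\rho\sigma_z(V_t)$, so that
$F_{t+t'}=F_tF_{t'}$ and $\|F_t\|\le M$. Apply Lemma~\ref{holo} to
$\gamma=\Ad V_t$. Applying $\sigma_z$ to $V_tc=\gamma(c)V_t$, for
$c\in\bigcup_sJ_s$, and using density, we obtain
\[
 F_t(z)\rho(c)=\rho(\gamma_z(c))F_t(z)\quad\text{for all }c\in\C,
 \qquad\|\gamma_z\|\le M^2 .
\]
By Kadison's transitivity theorem, $\|F_t(z)\|\le M^2\|F_t(z)\xi\|$ for every
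unit vector $\xi$. The range of $F_t(z)$ is invariant under $\rho(\C)$, so
$F_t(z)$ is either zero or invertible. As $F_{t/j}(z)\to1$ strongly and
$F_t=F_{t/j}^j$, it is invertible.

On $T$ define $u_t=\log\|F_t\|$ and $v_t=-\log\|F_t^{-1}\|$. Then
\[
 v_t\le u_t\le v_t+2\log M .
\]
The functions $u_t$ and $-v_t$ are continuous, plurisubharmonic, and subadditive
in $t$. Hence $u_{jt}/j$ and $v_{jt}/j$ have a common limit $\phi_t\le0$, which
is additive in $t$ and satisfies $v_{jt}/j\le\phi_t\le u_{jt}/j$. The
convergence is therefore uniform, and $\phi_t$ is pluriharmonic.

For real $r$ we have $\|F_{jt}(r)\xi\|\ge1/M$. By strong continuity,
\[
 \liminf_{z\to r}\phi_t(z)\ge-\frac{3\log M}{j}\quad\text{for every }j.
\]
So $\phi_t$ vanishes continuously on $\bbR^n$. A nonnegative harmonic function
on the upper half-plane that vanishes continuously on $\bbR$ is a multiple of
$\operatorname{Im}\zeta$. Thus $\phi_t(r+i\mu\eta)=\mu\,\phi_t(r+i\eta)$ for
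$\mu>0$. The distance from $i\mu\eta$ to the boundary of $T$ is proportional to
$\mu$. Letting $\mu\to\infty$ in Harnack's inequality, we conclude that
$\phi_t(r+i\eta)$ does not depend on $r$. A pluriharmonic function of $\eta$
alone is affine. So $\phi_t(z)=-\eta\cdot L_\rho t$ for an additive map
$L_\rho:\Lambda\to\Gamma$, and such a map extends to a linear one.

We have shown that, for unit vectors $\xi$,
\begin{equation}\label{twosided}
 M^{-2}e^{-\eta\cdot L_\rho t}\le\|F_t(z)\xi\|\le M^2e^{-\eta\cdot L_\rho t}.
\end{equation}
So $e^{-iz\cdot L_\rho t}F_t(z)$ and its inverse are bounded and holomorphic on
$T$, and strongly continuous up to $\bbR^n$. Therefore $V_t$ has $\rho$-spectrum
in $L_\rho t+\Gamma$ for $t\in\pm\Lambda$, and hence for all $t$. Applying
Lemma~\ref{spec}(ii) to $V_{-t}c$ proves \eqref{filt}.

The functions $u_t$ depend only on $\ker\rho$, and they are translated when
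$\rho$ is replaced by $\rho\sigma_r$. So $L$ is a $\sigma$-invariant function on
$\Prim\C$. If $\chi$ is the pure state given by $(\rho,\xi)$, then
\eqref{twosided} shows that
\[
 \eta\cdot L_\rho t=-\lim_j\frac1{2j}
 \log\chi\big(\sigma_{i\eta}(V_{jt})^*\sigma_{i\eta}(V_{jt})\big)
\]
uniformly in $\chi$. Hence $L$ is continuous on the pure state space, of which
$\Prim\C$ is a topological quotient.
\end{proof}

\section{The main result}

The first step is to pass from the semicrossed products to the crossed products.

\begin{lem}\label{extend}
Every algebra isomorphism $\theta:\fA\to\fB$ is bounded, and extends to a
bounded isomorphism of $\C$ onto $\D$. If $\theta$ is isometric, then the
extension is a $*$-isomorphism.
\end{lem}

\begin{proof}
The map $\theta$ induces an isomorphism of the algebras of double centralizers.
These are automatically bounded, so $\theta$ extends to an isomorphism of
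$M(\fA)$ onto $M(\fB)$. Fix $t\in\Lambda^\circ$, and apply (F2) to left
multiplication by $\theta^{-1}(U'_t)$ and by $U'_t$. Since $U'_t$ is unitary,
the separating space satisfies $\fS=U'_t\fS$. So $\fS$ is contained in
$\bigcap_jJ'_{jt}$, which is zero by Lemma~\ref{spec}(i) and (iii). Thus
$\theta$ and $\theta^{-1}$ are bounded. Put $M=\|\theta\|\|\theta^{-1}\|$.

For $s\in\Gamma$ let $W_s=\theta(U_s)$. Left and right multiplication by $W_s$
are bounded below by $1/M$ on $\fB$. The same then holds on each
$\fB U'_{-t}=U'_{-t}\fB$, and the union of these spaces is dense in $\D$. Hence
$W_s$ is invertible in $M(\D)$, with $\|W_s^{-1}\|\le M$. Define
\[
 \theta(cU_{-s})=\theta(c)W_s^{-1}\quad\text{for }c\in\fA,\ s\in\Gamma.
\]
This is well defined and linear because $W$ is a semigroup. It is multiplicative
because $W_s\theta(U_{-s}cU_s)=\theta(c)W_s$, and its norm is at most
$M\|\theta\|$. So it extends to $\C$, and the corresponding extension of
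$\theta^{-1}$ is its inverse. In the isometric case both extensions are
contractive homomorphisms of C*-algebras, so they preserve adjoints.
\end{proof}

We use the same letter for $\theta$, its extension to $\C$, and its extension to
$M(\C)$.

\begin{thm}\label{filtered}
Assume that $(\A,\alpha,\Gamma)$ satisfies \textup{(H)}, and let
$\theta:\fA\to\fB$ be an algebra isomorphism. Then there is a frame $L$ such
that, with $\Psi$ as in Proposition~\ref{onedir}, $\theta\Psi$ maps the closure
of $L^1(t+\Lambda,\A)$ onto $J'_t$ for every $t\in\bbR^m$. In particular $m=n$,
and the cones are linearly isomorphic.
\end{thm}

\begin{proof}
The group $V_t=\theta^{-1}(U'_t)$ is causal for $\fA$, and $W_s=\theta(U_s)$ is
causal for $\fB$. Proposition~\ref{commute} gives $V_tU_s\fA=U_sV_t\fA$.
Applying $\theta$ gives $U'_tW_s\fB=W_sU'_t\fB$. So Proposition~\ref{linear}
applies to both groups. It provides continuous invariant functions $L$ on
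$\Prim\C$ and $L'$ on $\Prim\D$, whose values are linear maps $\bbR^m\to\bbR^n$
and $\bbR^n\to\bbR^m$. We claim that $L$ takes its values in $\Omega$.

For real compactly supported continuous functions $g$ and $g'$, the
Dauns--Hofmann theorem gives selfadjoint central multipliers $g(L)$ and
$g'(L')$, fixed by $\sigma$ and $\tau$ respectively. Now $\theta$ restricts to a
$*$-isomorphism between the centres of $M(\C)$ and $M(\D)$, and it maps $M(\fA)$
onto $M(\fB)$. By Lemma~\ref{spec}(iv),
\[
 b=g(L)\,\theta^{-1}(g'(L'))
\]
is fixed by $\sigma$, and $\theta(b)$ is fixed by $\tau$.

Fix $\rho$ and put $L_0=L_\rho$. The map $g'\mapsto\rho\theta^{-1}(g'(L'))$ is
scalar valued and multiplicative. It is non-zero, since the elements $g'(L')d$
with $d\in\D$ are dense in $\D$. So it is evaluation at some $L'_0$ in the
closure of the range of $L'$. In particular $L'_0\Gamma\subseteq\Lambda$, and
$b\ne0$ whenever $g(L_0)=g'(L'_0)=1$.

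Let $s\in\bbR^n$, $e\in\Gamma^\circ$ and $e'\in\Lambda^\circ$, and put
$t=L'_0s-e'$. Choose such $g$ and $g'$ with supports so close to $L_0$ and
$L'_0$ that \eqref{filt} and Lemma~\ref{spec}(ii) give
\[
 g'(L')\,W_s\fB\subseteq J'_t\quad\text{and}\quad
 g(L)\,V_t\fA\subseteq J_{L_0t-e}.
\]
Since $\theta^{-1}(J'_t)=V_t\fA$, it follows that
$bU_s\fA\subseteq J_{L_0t-e}$. By Lemma~\ref{spec}(iii), $s\ge L_0t-e$. Letting
$e,e'\to0$ gives $s\ge L_0L'_0s$ for all $s$, and so $L_0L'_0=\id$. The same
argument with $\theta(b)$ gives $L'_0L_0=\id$. Thus $L_0\in\Omega$, as claimed.

If $g\in\mathrm C_0(\Omega)$ and $a\in\A$, then $g(L)a$ satisfies Landstad's
conditions, so it belongs to $\A$. Hence $g\mapsto g(L)$ is a homomorphism into
the $\alpha$-fixed central multipliers of $\A$. It is nondegenerate on $\A$
because it is nondegenerate on $\C$. So $L$ is a frame, and the conclusion
follows by comparing \eqref{filt} with Proposition~\ref{onedir}.
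\end{proof}

The next theorem needs no hypothesis on the systems beyond separability.

\begin{thm}\label{cocycle}
Suppose that $\Gamma=\Lambda$, and let $\theta:\C\to\D$ be a bounded algebra
isomorphism with $\theta(J_s)=J'_s$ for all $s$. Then the dual actions $\sigma$
and $\tau$ are cocycle conjugate.
\end{thm}

\begin{proof}
\textit{Step 1: a slowly varying family of $*$-isomorphisms.} For $r\in\bbR^n$
and $\mu>0$, let $\varphi(r,\mu)$ be the $*$-part of $\theta_{r+i\mu\ell}$. By
Lemma~\ref{holo},
\begin{equation}\label{cov}
 \varphi(r,\mu)=\tau_r\,\varphi(0,\mu)\,\sigma_{-r}.
\end{equation}
We claim that $\varphi$ is norm smooth for $\mu\ge1$, and that its partial
derivatives of order $p$ are $O(\mu^{-p})$ uniformly in $r$.

For $w=(w',w_0)\in\bbC^n\times\bbC$ put
\[
 \psi_\mu(w)=\theta_{\mu(w'+i(1+w_0)\ell)},\qquad
 \Delta_\mu(w)=\big(\psi_\mu(\bar w)^\sharp\big)^{-1}\psi_\mu(w).
\]
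These functions are holomorphic and uniformly bounded on a ball about $0$ which
does not depend on $\mu$. Apply (F3) to the isomorphism
$\bigoplus_{\mu\ge1}\psi_\mu(0)$ of $\ell^\infty$-direct sums. We obtain a
closed disc in the open right half-plane, off whose interior the resolvents of
all $\Delta_\mu(0)$ exist and are uniformly bounded. By the Cauchy estimates,
the same holds for $\Delta_\mu(w)$ on a smaller ball independent of $\mu$. On
that ball $\psi_\mu(w)\Delta_\mu(w)^{-1/2}$ is holomorphic and uniformly
bounded. For real $w$ it equals $\varphi(\mu w',\mu(1+w_0))$. The claim follows
from the Cauchy estimates and \eqref{cov}.

For integers $k\ge1$, put $\varphi_k=\varphi(0,k)$ and
$d_k=\varphi_k^{-1}\partial_\mu\varphi(0,k)$. Then $d_k$ is a $*$-derivation of
$\C$, and in operator norm
\begin{equation}\label{taylor}
 \varphi_{k+1}=\varphi_k(\id+d_k)+O(k^{-2}),\qquad
 \tau_r\varphi_k=\varphi_k\sigma_r+O(|r|/k).
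\end{equation}
Moreover the function
\[
 f_k(r)=\sigma_rd_k\sigma_{-r}=\varphi(r,k)^{-1}\partial_\mu\varphi(r,k)
\]
is smooth, and its derivatives of order $p$ are $O(k^{-1-p})$.

\textit{Step 2: approximation of $d_k$.} We claim that for each finite set
$\mathcal F\subseteq\C$ there is a selfadjoint $h\in\C$ with
\begin{equation}\label{hk}
\begin{gathered}
 \|h\|=O(1/k),\qquad\|\sigma_r(h)-h\|=O(|r|/k^2),\\
 \|d_k(c)-i[h,c]\|\le k^{-2}\quad\text{for }c\in\mathcal F,
\end{gathered}
\end{equation}
where the implied constants do not depend on $\mathcal F$, $k$ or $r$.

The probability density $p_k(r)=\prod_j(2k)^{-1}e^{-|r_j|/k}$ is the fundamental
solution of the operator $\prod_j(1-k^2\partial_j^2)$. Apply this operator to
$f_k$ and evaluate at $r=0$. The result is a $*$-derivation $d'$ of norm
$O(1/k)$, and
\[
 d_k=\int p_k(r)\,\sigma_rd'\sigma_{-r}\,dr .
\]
Choose $h'_j$ for $d'$ as in (F4), and let $h=\int p_k(r)\sigma_r(h'_j)\,dr$.
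The first two estimates in \eqref{hk} hold since
$\|p_k(\cdot-r)-p_k\|_1=O(|r|/k)$. The third holds for large $j$ by dominated
convergence.

\textit{Step 3: the intertwining.} Let $(c_j)$ and $(c'_j)$ be dense sequences
in the unit balls of $\C$ and $\D$. Put $u_1=1$. Given a unitary $u_k$ in the
unitization of $\C$, choose $h_k$ as in \eqref{hk} for the set
\[
 \mathcal F=\{u_kc_ju_k^*,\ \varphi_k^{-1}(c'_j):j\le k\},
\]
and let $u_{k+1}=e^{-ih_k}u_k$. Define $\Phi_k=\varphi_k\circ\Ad u_k$. For
$c\in\mathcal F$, \eqref{taylor} and \eqref{hk} give
\[
 \varphi_{k+1}(e^{-ih_k}ce^{ih_k})
 =\varphi_k\big(c+d_k(c)-i[h_k,c]\big)+O(k^{-2})
 =\varphi_k(c)+O(k^{-2}).
\]
Hence for $j\le k$,
\[
 \|\Phi_{k+1}(c_j)-\Phi_k(c_j)\|=O(k^{-2}),\qquad
 \|\Phi_{k+1}\Phi_k^{-1}(c'_j)-c'_j\|=O(k^{-2}).
\]
So $\Phi_k$ and $\Phi_k^{-1}$ converge pointwise, to a $*$-isomorphism
$\Phi:\C\to\D$ and its inverse.

The $\sigma$-cocycles $w_k(r)=u_k^*\sigma_r(u_k)$ satisfy
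\[
 \|w_{k+1}(r)-w_k(r)\|\le\|\sigma_r(h_k)-h_k\|=O(|r|/k^2).
\]
So they converge, locally uniformly in norm, to a continuous unitary cocycle
$w$. By \eqref{taylor},
\[
 \tau_r\Phi_k=\Phi_k\circ\Ad w_k(r)\circ\sigma_r+O(|r|/k).
\]
In the limit, $\Phi^{-1}\tau_r\Phi=\Ad w(r)\circ\sigma_r$.
\end{proof}

We can now prove the classification theorem.

\begin{thm}\label{Main}
Let $(\A,\alpha,\Gamma)$ and $(\B,\beta,\Lambda)$ be systems. Assume that $\A$
is prime, or that $\Gamma$ has no half-line summand, or more generally that
\textup{(H)} holds. The following are equivalent.
\begin{enumerate}
\item[(i)] $(\A\times_\alpha\Gamma)\otimes\K$ and
$(\B\times_\beta\Lambda)\otimes\K$ are isomorphic as algebras.
\item[(ii)] These algebras are completely isometrically isomorphic.
\item[(iii)] There is a frame $L$ such that $\alpha^L$ and $\beta$ are stably
cocycle conjugate.
\end{enumerate}
In particular, \textup{(iii)} holds whenever $\A\times_\alpha\Gamma$ and
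$\B\times_\beta\Lambda$ are isomorphic as algebras. If $\A$ is prime, then $L$
is a single linear bijection with $L\Lambda=\Gamma$.
\end{thm}

\begin{proof}
Suppose first that $\fA$ and $\fB$ are isomorphic. By Theorems~\ref{filtered}
and~\ref{cocycle}, there is a frame $L$ such that the dual actions of $\alpha^L$
and $\beta$ are cocycle conjugate. So their double dual actions are conjugate.
By Takai duality these are the tensor products of $\alpha^L$ and $\beta$ with an
inner action on $\K(L^2(\bbR^m))$, implemented by a regular representation. They
are therefore cocycle conjugate to $\alpha^L\otimes\id$ and $\beta\otimes\id$.
This gives (iii).

Now $\fA\otimes\K$ is the semicrossed product of
$(\A\otimes\K,\alpha\otimes\id,\Gamma)$. This system satisfies (H) and has the
same frames as $(\A,\alpha,\Gamma)$. Since $\K\otimes\K\cong\K$, the first
paragraph shows that (i) implies (iii). Proposition~\ref{onedir} shows that
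(iii) implies (ii), and (ii) clearly implies (i).
\end{proof}

\section{Isometric isomorphisms and examples}\label{S:iso}

Without stabilization, the invariant for isometric isomorphism is the dual
action.

\begin{thm}\label{isom}
Assume that $(\A,\alpha,\Gamma)$ satisfies \textup{(H)}. Then
$\A\times_\alpha\Gamma$ and $\B\times_\beta\Lambda$ are isometrically isomorphic
if and only if the dual actions of $\alpha^L$ and $\beta$ are conjugate for some
frame $L$. Every isometric isomorphism is completely isometric.
\end{thm}

\begin{proof}
A conjugacy of the dual actions preserves the semicrossed products, by
Lemma~\ref{spec}(ii). Conversely, an isometric isomorphism $\theta$ extends to a
$*$-isomorphism by Lemma~\ref{extend}, so it is completely isometric. After
replacing $\alpha$ by $\alpha^L$, Theorem~\ref{filtered} allows us to assume
that $\theta(J_s)=J'_s$ for all $s$. If $c$ is selfadjoint, then the bounded
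holomorphic function $\theta_z(c)$ of Lemma~\ref{holo} is selfadjoint on
$\bbR^n$. It is therefore constant, and $\tau_r\theta\sigma_{-r}=\theta$.
\end{proof}

The dual action does not determine the coefficient algebra, even in the simple
unital case. The following example should be compared with the Pedersen rigidity
problem of \cite{KOQ}.

\begin{prop}\label{example}
There are flows on two non-isomorphic separable simple unital C*-algebras whose
semicrossed products by $\bbR^+$ are completely isometrically isomorphic.
\end{prop}

\begin{proof}
Let $\A_0=\mathrm C(\bbT^2)\rtimes\bbZ$ be the crossed product by a minimal
rotation. Let $\alpha$ be the flow which rotates the first coordinate $\zeta$ of
$\bbT^2$ and fixes the implementing unitary. Choose a smooth projection
$q\in M_3(\mathrm C(\bbT^2))$ of rank two and Chern number one, and put
\[
 \A=M_2(\A_0),\qquad\B=qM_3(\A_0)q .
\]
By the Pimsner--Voiculescu sequence, $K_0(\mathrm C(\bbT^2))$ is a direct
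summand of $K_0(\A_0)$. So the class of the unit is divisible by two in
$K_0(\A)$ but not in $K_0(\B)$, and $\A\not\cong\B$.

Let $\delta$ be the generator of $\alpha$. Adding to it the inner derivation
given by $[q,\delta(q)]$ yields a cocycle perturbation of $\alpha$ on
$M_3(\A_0)$ which fixes $q$. Let $\beta$ be the restriction of this flow to
$\B$. With $\C_0=\A_0\rtimes_\alpha\bbR$, the crossed products of $\A$ and $\B$
are $M_2(\C_0)$ and $qM_3(\C_0)q$. In both cases the dual action is induced by
that of $\C_0$.

The bundle $q$ is trivial off the circle $\{\zeta=1\}$. So on the complement of
this circle there is a continuous $3\times2$ matrix function $v$ with $v^*v=1$
and $vv^*=q$. Choose continuous functions $0\le\chi_j(\zeta)\le1$ which vanish
near $\zeta=1$ and converge to $1$ elsewhere. For $k\in\mathrm C_c(\bbR)$, the
Schur test in the regular representations of $\mathrm C(\bbT)\rtimes\bbR$ gives
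\[
 \|(1-\chi_j)U(k)\|^2\le C_k\|1-\chi_j\|_{L^1(\bbT)}\longrightarrow0 .
\]
Hence $\chi_j\to1$ strictly in $M(\C_0)$. The continuous functions $v\chi_j$
therefore converge strictly to a matrix $\tilde v$ over $M(\C_0)$. It is fixed
by the dual action, and it satisfies $\tilde v^*\tilde v=1$ and
$\tilde v\tilde v^*=q$. So $\Ad\tilde v$ conjugates the two dual actions, and
Theorem~\ref{isom} applies.
\end{proof}

\begin{rem}\label{sharp}
Proposition~\ref{example} shows that the word ``stably'' cannot be removed from
Theorem~\ref{Main}(iii). Nor does (iii) imply that the semicrossed products
themselves are isomorphic, as the trivial actions on $\bbC$ and $M_2$ show.

Some hypothesis like (H) is also needed. Take a smooth flow on a closed annulus
whose boundary circles are periodic orbits, and whose other orbits spiral from
one circle to the other. A smooth time change gives an isomorphism of the
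transformation groupoids which preserves the direction of time and changes the
Haar system by a continuous density. So it does not change the semicrossed
product by $\bbR^+$. However, it can change the ratio of the two periods. All
frames for this flow are constant, so that ratio is preserved by the relation in
Theorem~\ref{Main}(iii).
\end{rem}

\end{document}
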